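\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hq}{\widehat{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\pa}[1]{\langle #1\rangle}

\begin{document}
\title[The non-crossing rule for atoms and molecules]{Reduced Hamiltonians with symmetry:\\ the non-crossing rule for atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N\geq 2$ electrons with Coulomb repulsion, in an external potential invariant by a compact group $K\subset O(3)$, and the reduced Hamiltonians attached to the irreducible representations of $K\times S_N$. We prove that for a generic external potential there is no accidental degeneracy: every discrete level is irreducible. More generally, after a generic perturbation of any finite dimensional family of external potentials, Arnold's transversality hypothesis holds at every discrete level, and levels cross in exactly the codimensions predicted by von Neumann and Wigner. The interaction is never perturbed. For an atom, only a function of one variable is varied.
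\end{abstract}
\maketitle

\section{Introduction}

This paper is about the degeneracies that remain in a spectrum after symmetry reduction. If a quantum Hamiltonian $\hq$ commutes with a compact group $G$, it splits into reduced Hamiltonians $\hq_\chi$, one for each irreducible representation $\chi$. Cassanas \cite{Ca1}, \cite{Ca2} obtained semi-classical Weyl asymptotics and Gutzwiller formulas for these operators (see \cite{Ra} for Weyl's law with singular actions). The dimension of $\chi$ is a factor in his formulas, because the group forces this multiplicity on every level. To read the rest as a count of individual levels, as one does in spectroscopy and in quantum chaos, one relies on two rules. The first, due to Wigner \cite{Wi}, says that any further degeneracy is an accident. The second, due to von Neumann and Wigner \cite{vN-W}, says that two levels of the same $\hq_\chi$ do not cross when one parameter is varied. We prove both rules, in generic form, for the systems for which they were formulated: interacting electrons in atoms and molecules.

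For matrices these rules are a count of dimensions. For differential operators they are not, since few perturbations are available. Without symmetry, generic simplicity is due to Albert \cite{Al} and Uhlenbeck \cite{Uh}. Arnold \cite{Ar} isolated the transversality hypothesis behind the count, Colin de Verdi\`ere \cite{CdV} showed that it can fail, and Greilhuber and Kepplinger \cite{G-K} proved that for Laplacians it fails only in infinite codimension. With symmetry, generic irreducibility of Laplace eigenspaces is Problem 42 of Yau \cite{Ya}. It was studied for coverings by Zelditch \cite{Ze}, for torus actions in \cite{CJLS} and for principal bundles in \cite{B-M}. Morozov and Shelukhin \cite{M-S} recently settled it for finite groups acting on closed manifolds.

These works allow perturbations localized near any orbit of the configuration space. For $N$ electrons this would mean introducing artificial $N$-body forces. The physical question keeps the interaction fixed and varies only the one-body potential. It is a basic question of density functional theory: see \cite{U-K} for the count of dimensions, and \cite{Ga}, \cite{P-vL} for mathematical work on degenerate potentials. To our knowledge, even the generic non-degeneracy of the fermionic ground state, with no spatial symmetry, had not been proved.

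\medskip
Here is our setting. Let $N\geq2$. Let $K\subset O(3)$ be a finite group, the stabilizer of the vector $e_3$, the stabilizer of the line $\rr e_3$, or $O(3)$. Up to conjugation, any other closed subgroup has the same orbits as one of these, hence the same invariant potentials. The group $G:=K\times S_N$ acts on $\rr^{3N}$. For a function $v$ on $\rr^3$ we set $\widetilde v:=\sum_i v(x_i)$ and
\begin{equation}
\hq(v):=-\Delta+\widetilde v+\sum_{i<j}\frac1{|x_i-x_j|}.
\end{equation}
A fixed Planck constant can be absorbed by a dilation. Let $\V$ be the Fr\'echet space of real smooth $K$-invariant functions on $\rr^3$ that tend to zero at infinity with all their derivatives. An \emph{external potential} is a $K$-invariant function
\begin{equation}\label{ext}
v(x)=-\sum_{k}\frac{z_k}{|x-y_k|}+f(x),\qquad f\in\V,
\end{equation}
with finitely many distinct nuclei $y_k$ (possibly none) and charges $z_k\neq0$. Then $\hq(v)$ is selfadjoint on $H^2(\rr^{3N})$ and commutes with $G$.

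We use real functions and real representations. For a finite set $\X$ of irreducible representations, $L^2_\X$ is the sum of the corresponding isotypic subspaces and $\hq_\X(v)$ is the restriction of $\hq(v)$ to it. We write $\hq_\chi$ when $\X=\{\chi\}$. An eigenvalue is \emph{discrete} if it is isolated and of finite multiplicity for the restricted operator. It may well lie in the continuous spectrum of another sector.

\begin{theo}\label{generic}
Let $v$ be an external potential. For all $V$ in a residual subset of $\V$:
\begin{enumerate}
\item for every $\chi$, the eigenspace of every discrete eigenvalue of $\hq_\chi(v+V)$ is an irreducible representation of $G$;
\item for $\chi\neq\chi'$, the operators $\hq_\chi(v+V)$ and $\hq_{\chi'}(v+V)$ have no discrete eigenvalue in common.
\end{enumerate}
\end{theo}

Our second result describes all crossings. Let $(v_t)$ be a family of external potentials, indexed by an open set $T\subset\rr^n$, such that $z_k$, $y_k$ and $f\in\V$ depend smoothly on $t$. For a $G$-module $\E=\bigoplus_\chi m_\chi\,\chi$, the space of invariant symmetric bilinear forms on $\E$ has dimension
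\begin{equation}
\nu(\E)=\sum_\chi\Big(m_\chi+\beta_\chi\,\frac{m_\chi(m_\chi-1)}2\Big),\qquad \beta_\chi:=\dim_\rr\operatorname{End}_G(\chi).
\end{equation}

\begin{theo}\label{crossing}
For all $V$ in a residual subset of $\V$, the following holds for every finite set $\X$.
\begin{enumerate}
\item \emph{(Transversality.)} For every $t\in T$ and every discrete eigenvalue of $\hq_\X(v_t+V)$, each $G$-invariant symmetric bilinear form on the eigenspace is equal to $(\psi,\psi')\mapsto\int\widetilde f\,\psi\psi'$ for some $f\in\V$.
\item \emph{(Non-crossing rule.)} Let $\E\ne0$ be a $G$-module. The pairs $(t,\la)$ such that $\la$ is a discrete eigenvalue of $\hq_\X(v_t+V)$ with eigenspace isomorphic to $\E$ form a smooth submanifold of $T\times\rr$ of codimension $\nu(\E)$. It is empty if $\nu(\E)>n+1$, and its projection to $T$ is an immersion.
\end{enumerate}
\end{theo}

Thus a crossing between two sectors needs one parameter, and a crossing inside the sector $\chi$ needs $1+\beta_\chi$ parameters. Theorem \ref{generic} is the case $n=0$, because $\nu(\E)=1$ exactly when $\E$ is irreducible.

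Both theorems are false without the interaction. For two independent electrons in different orbitals, the singlet and the triplet have the same energy, whatever $V$ is. So the proof has to use the Coulomb term. We make no claim about a prescribed potential, such as $V=0$, nor about eigenvalues embedded in the continuous spectrum of their own sector.

\medskip
The proof is by contradiction. A failure of transversality means that a signed combination of one-particle densities of eigenfunctions vanishes. In section 2 we show that it is enough to exclude such a relation when it persists on a submanifold of finite codimension. As in \cite{G-K}, we then want to differentiate the relation and use the local behaviour of the resolvent. There are two obstacles: the relation involves only three of the $3N$ variables, and the Coulomb singularities limit the number of possible differentiations. In section 3 we continue the relation analytically to a potential with a high spherical wall. The tunnelling tail inside the wall describes one electron that is separated from all the others. In section 4 oscillating perturbations of this electron give relations localized away from the singularities. In section 5 a Lie bracket argument, of the kind used in control theory, shows that these relations are too numerous.

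\section{Quantum reduction and transversality}

\subsection{Examples}
For electrons of spin $\frac12$, the Pauli principle selects the representations of $S_N$ whose Young diagram has at most two columns, and the diagram determines the total spin $S$. Theorem \ref{generic} then reads as follows.

\smallskip\noindent
-- \emph{No spatial symmetry}: $K=\{1\}$. Generically every discrete electronic level is a single spin multiplet, of multiplicity $2S+1$. Let $L^{3/2}+L^\infty_\varepsilon$ be the closure of $C_c^\infty(\rr^3)$ in $L^{3/2}+L^\infty$, the usual space of potentials in density functional theory. Discrete eigenvalues are stable in this norm. So, among the potentials of this space with a discrete ground state, those whose ground state is non-degenerate up to spin form a dense open set.

\smallskip\noindent
-- \emph{Spherical symmetry}: $K=O(3)$. For a generic central field, every discrete level is a single term ${}^{2S+1}L$ of definite parity, with multiplicity $(2S+1)(2L+1)$.

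\smallskip\noindent
-- \emph{Cylindrical symmetry}: let $v_t$ be the potential of two nuclei on the axis, at distance $t$. All $\beta_\chi$ equal $1$. By Theorem \ref{crossing}, after a generic invariant perturbation independent of $t$, two discrete energy curves of the same symmetry type never meet.

\subsection{The effective Hamiltonian}
We use a standard finite dimensional reduction (compare \cite{S-Z}). Fix $\X$, a point $(t_0,V_0)$, and a discrete eigenvalue $\la_0$ of $\hq_\X(v_{t_0}+V_0)$, with eigenspace $\E$. By density and averaging over $G$, there is an equivariant linear map
$$\iota:\E\to C_c^\infty\big((\rr^3\setminus\{0\})^N\big)$$
as close as we wish, in $L^2$, to the inclusion. Its values lie in $L^2_\X$, and they vanish when some $|x_i|\leq\rho_0$, for a certain $\rho_0>0$. For $(t,V,\la)$ in a neighbourhood $\mathcal O$ of $(t_0,V_0,\la_0)$ we can define
\begin{equation}\label{grushin}
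R:=\big(\hq_\X(v_t+V)-\la+\iota\iota^*\big)^{-1},\qquad U:=R\iota,\qquad E:=1-\iota^*U.
\end{equation}
We call this a \emph{chart}. The map $U$ is injective and equivariant, and $E$ belongs to the space $\mathcal S$ of symmetric endomorphisms of $\E$ commuting with $G$. We have $(\hq_\X-\la)U=\iota E$, and $U$ is an isomorphism from $\ker E$ onto $\ker(\hq_\X-\la)$. So $\la$ is an eigenvalue of multiplicity $\dim\E$ if and only if $E=0$. For $f\in\V$,
\begin{equation}
\partial_fR=-R\widetilde fR,\qquad \partial_fE=U^*\widetilde fU,\qquad \partial_\la E=-U^*U .
\end{equation}
Hence transversality fails at a zero of $E$ if and only if, for some $A$, the point $(t,V,\la,A)$ belongs to
\begin{equation}
\B:=\big\{(t,V,\la,A)\in\mathcal O\times\mathcal S:\ A\neq0,\ E=0,\ \tr(A\,\partial_fE)=0\ \ \forall f\in\V\big\}.
\end{equation}

Choose a countable dense subset $\mathcal D$ of $\V\times\rr\times\mathcal S$, which is a product of three sets containing $0$, and whose first components are real analytic functions. This is possible by Gaussian convolution. Let $\A$ be the smallest ring of functions on $\mathcal O\times\mathcal S$ that contains the entries of $E$ and $A$ in an orthonormal basis and is stable under the derivatives $\partial_e$, $e\in\mathcal D$. It is countable. Each of its elements is a polynomial in the entries of $A$ and of finitely many matrices
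\begin{equation}\label{words}
\iota^*RQ_1R\cdots Q_kR\,\iota\qquad(k\geq0),
\end{equation}
where the $Q_j$ are fixed bounded multiplication operators.

For fixed $t$, these functions are real analytic in $(V,\la,A)$, for the supremum norm on $V$. They are also smooth in $t$, with jointly continuous derivatives. To see this near a point $t_1$, use Hunziker's deformation \cite{Hu}:
$$\kappa_t(x)=x+\sum_k\eta\big(x-y_k(t_1)\big)\big(y_k(t)-y_k(t_1)\big),$$
with $\eta$ a radial cut-off of small support, equal to $1$ near $0$. This diffeomorphism commutes with $K$. Conjugation by the unitary it induces on $L^2(\rr^{3N})$ fixes the nuclei, and all $t$-derivatives of $|\kappa_tx-\kappa_ty|^{-1}$ are $O(|x-y|^{-1})$. So the conjugated Hamiltonian is smooth in $t$ as a map $H^2\to L^2$. The conjugates of $\iota$ and of the $Q_j$ are smooth in $t$ as well.

\subsection{Reduction to persistent relations}
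In the next two statements $t$ is fixed, and differentials are taken in $y=(V,\la,A)$. Sections 3 to 5 are devoted to the proof of the first one.

\begin{prop}\label{main}
Let $c\geq0$ and $F\in\A^c$, and let $y$ be a zero of $F$ at which $dF$ is onto. Then no neighbourhood of $y$ in $\{F=0\}$ is contained in $\B$.
\end{prop}

\begin{lem}\label{infinite}
If $y\in\B$, the differentials at $y$ of the elements of $\mathfrak m:=\{g\in\A:g(y)=0\}$ span a space of infinite dimension.
\end{lem}

\begin{proof}
Suppose that $dF_1(y),\dots,dF_c(y)$, with $F_a\in\mathfrak m$, form a basis of this space. Choose $e_1,\dots,e_c\in\mathcal D$ with $\det(\partial_{e_b}F_a)(y)\neq0$. Near $y$, the set $\{F=0\}$ is an analytic graph over a complement of the span of the $e_b$. For $e\in\mathcal D$, let $X_eg$ be the Jacobian determinant of $(F,g)$ in the directions $(e_1,\dots,e_c,e)$. Then $X_e$ is a vector field tangent to $\{F=0\}$. In the graph coordinates it is a non-vanishing function times the constant field defined by $e$. It preserves $\A$, and it preserves $\mathfrak m$ by the choice of $F$. By induction on the order, all derivatives at $y$ of the restriction of any $g\in\mathfrak m$ to $\{F=0\}$ vanish. So $g$ vanishes on a connected neighbourhood of $y$ in $\{F=0\}$, which can be taken independent of $g$. Apply this to the entries of $E$ and to $\tr(A\,\partial_fE)$, for a dense set of $f$. This contradicts Proposition \ref{main}.
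\end{proof}

\begin{proof}[Proof of Theorem \ref{crossing}]
We use the following form of the transversality theorem. Let $F(t,V,\eta)$ be a map to $\rr^c$, with $\eta\in\rr^q$, having the regularity described above. Then, for residual $V$, the map $(t,\eta)\mapsto F(t,V,\eta)$ is a submersion at each of its zeros at which $d_{V,\eta}F$ is onto.

Indeed, cover the set of such zeros by countably many products $C_1\times C_2$, with $C_1\subset\V$ closed and $C_2\subset T\times\rr^q$ compact, near each of which $d_{V,\eta}F$ is onto already on $L\times\rr^q$, for a fixed finite dimensional $L\subset\V$. The set of $V\in C_1$ for which there is a non-submersive zero in $C_2$ is closed. It has empty interior, by Sard's theorem applied on the affine spaces $V+L$.

Now fix $\X$ and $m\geq1$. The set of $(t,V,\la)$ such that $\la$ is a discrete eigenvalue of multiplicity $m$ is covered by countably many charts with $\dim\E=m$. In each of them, apply the above to all $F\in\A^c$, with $\eta=(\la,A)$ and $c>n+1+\dim\mathcal S$. A submersion is then impossible. So, by Lemma \ref{infinite}, a residual set of $V$ never occurs in $\B$. This gives (1). Then apply it to $F=E$ and $\eta=\la$. By (1), $d_VE$ is onto $\mathcal S$ at every zero, so the zeros form a submanifold of codimension $\dim\mathcal S=\nu(\E)$. Its projection to $T$ is an immersion since $\partial_\la E\neq0$. This gives (2). Finally, intersect over the countably many $\X$, $m$ and charts.
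\end{proof}

\section{Isolation of one electron}

From now on $t$ is fixed and we suppose that Proposition \ref{main} fails for some $F$ and $y$. Choose $e_1,\dots,e_c\in\mathcal D$ with $\det(\partial_{e_b}F_a)(y)\neq0$, and set
$$y(s):=y+\sum_bs_be_b=\big(V(s),\la(s),A(s)\big),\qquad s\in\rr^c.$$
We may assume that $v_t+V(0)$ is real analytic away from the nuclei. To arrange this, approximate $y$ by a point with this property, and return to $\{F=0\}$ along the $e_b$. Then every $v_t+V(s)$ has the same property.

\subsection{Continuation to a wall}
Let $\rho<\rho_0$ be so small that there is no nucleus in $0<|x|\leq2\rho$. Set
$$B:=\{|x|<\rho\},\qquad \Sigma:=\partial B,\qquad D:=\{|x|>\rho\}.$$
An \emph{inner potential} is a $K$-invariant $\phi\in C_c^\infty(B)$ with $\|\phi\|_\infty<\rho$. A \emph{barrier} is a sum $\beta=\phi+\nu$, where $\phi$ is an inner potential, and $\nu$ is either a smooth radial function $\nu\geq0$ supported in $|x|<2\rho$, or $\alpha\delta_\Sigma$ with $0\leq\alpha\leq\infty$. We add $\widetilde\beta$ to the Hamiltonian in the sense of forms. The value $\alpha=\infty$ means Dirichlet conditions on the hypersurfaces $|x_i|=\rho$. For a large constant $\gamma$, let $\mathcal G_\beta:=(\hq(v_t+V(0))+\widetilde\beta+\gamma)^{-1}$.

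\begin{lem}\label{small}
As $\rho\to0$, we have $\sup_\beta\|\mathcal G_\beta-\mathcal G_0\|\to0$.
\end{lem}

\begin{proof}
The term $\phi$ contributes $O(\rho)$, so let $\phi=0$. Let $\mathcal G_*$ be the Dirichlet resolvent on $\{|x_i|>2\rho\ \forall i\}$, extended by zero. Then $\mathcal G_*\leq\mathcal G_\beta\leq\mathcal G_0$. The number $(g,(\mathcal G_0-\mathcal G_*)g)$ is the squared distance, in the energy norm, from $\psi=\mathcal G_0g$ to the Dirichlet form domain. Cutting $\psi$ off at scale $\rho$ in each variable bounds it by
$$C\sum_i\int_{|x_i|<3\rho}\big(\rho^{-2}\psi^2+|\nabla\psi|^2\big)\leq C\rho\,\|\psi\|_{H^2}^2\leq C\rho\,\|g\|^2 .$$
We used the embedding $H^2(\rr^3;L^2)\subset L^\infty(\rr^3;L^2)$ and Hardy's inequality.
\end{proof}

Define $R^\beta$, $U^\beta$, $E^\beta$ at $y(s)$ by adding $\widetilde\beta$ in (\ref{grushin}). Define $F^\beta$ by substituting $R^\beta$ for $R$ in a fixed expression of $F$ through the matrices (\ref{words}). At $s=0$,
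$$R^\beta=\mathcal G_\beta\big(1+(\iota\iota^*-\gamma-\la)\mathcal G_\beta\big)^{-1}.$$
Hence, for small $\rho$, these objects exist on a fixed ball $|s|\leq\varepsilon$, and $F^\beta$ is $C^1$-close to $F$ there, uniformly in $\beta$. Take $\varepsilon$ small first, and then $\rho$. By the inverse function theorem, $|s-s'|\leq C|F^\beta(y(s))-F^\beta(y(s'))|$ on the ball, and $F^\beta(y(s))$ has a unique zero $s(\beta)$ in it.

\begin{lem}\label{wall}
For every barrier $\beta$, we have at $y(s(\beta))$:
\begin{equation}\label{persist}
A\neq0,\qquad E^\beta=0,\qquad \tr\big(A\,(U^\beta)^*\widetilde f\,U^\beta\big)=0\quad\forall f\in\V .
\end{equation}
For $\beta=\phi+\alpha\delta_\Sigma$ and $\alpha\to\infty$, $s(\beta)$ and $U^\beta$ converge to limits $s_\infty$ and $U_\infty$ that do not depend on $\phi$. The map $U_\infty$ is injective, and its values are Dirichlet eigenfunctions on $D^N$, extended by zero.
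\end{lem}

\begin{proof}
We have $A\neq0$ because $\varepsilon$ is small. Let $\beta$ be smooth. Then $\sigma\beta$ is a barrier for $0\leq\sigma\leq1$, and $s(\sigma\beta)$ is analytic in $\sigma$. For small $\sigma$, adding $\sigma\beta$ to the potential of $y(s(\sigma\beta))$ gives a zero of $F$ near $y$, hence a point of $\B$. So (\ref{persist}) holds for small $\sigma$, and by analyticity for $\sigma=1$.

For finite $\alpha$, the form $\alpha\delta_\Sigma$ is a limit of smooth radial non-negative potentials, in the norm of forms on $H^1$. So the resolvents converge in norm and (\ref{persist}) passes to the limit.

As $\alpha\to\infty$, $\mathcal G_\beta$ converges strongly to its value at $\alpha=\infty$, by monotone convergence of forms \cite{Si}. So does $R^\beta$, since the inverses above are uniformly bounded. Hence $F^\beta$, $s(\beta)$ and $U^\beta$ converge. At $\alpha=\infty$, the subspace $L^2(D^N)$ reduces the Hamiltonian and all multiplication operators, and it contains the range of $\iota$. On this subspace $\widetilde\phi=0$. So $U^\beta$ has its values in it, and the matrices (\ref{words}) do not depend on $\phi$.
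\end{proof}

From now on $v$, $\la$ and $A$ denote the total external potential, the eigenvalue and the endomorphism at $y(s_\infty)$. We have $A\neq0$, and $v$ is analytic away from the nuclei.

\subsection{The tunnelling tail}
Write $x=x_1$ and $x'=(x_2,\dots,x_N)$, and set $Q:=B\times D^{N-1}$. Let $P_\phi$ be the Dirichlet realization on $Q$ of $\hq(v)+\phi(x)-\la$. An index $i$ denotes the value of a map on the $i$-th vector of an orthonormal basis of $\E$.

\begin{prop}\label{tail}
If $\rho$ is small, $P_\phi$ is coercive on $H^1_0(Q)$. For every inner potential $\phi$ there is an injective linear map $\Psi_\phi:\E\to L^2(Q)$, equivariant under $K\times S_{N-1}$, with the following properties.
\begin{itemize}
\item[(a)] Its values solve $(\hq(v)+\phi(x)-\la)\Psi=0$. They are $H^1$ on $\{|x|<r\}$ for every $r<\rho$, and vanish at $|x_j|=\rho$ for $j\geq2$.
\item[(b)] $\Psi_\phi=\Psi_0-P_\phi^{-1}(\phi\Psi_0)$.
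\item[(c)] $\sum_{i,j}A_{ij}\int\Psi_{\phi,i}(x,x')\Psi_{\phi,j}(x,x')\,dx'=0$ for almost every $x\in B$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\beta=\phi+\alpha\delta_\Sigma$, and let $\psi_\alpha$ be the value of $U^\beta$ on a fixed vector. We will show that $\alpha\psi_\alpha$ converges in $L^2(B\times\rr^{3N-3})$, and define $\Psi_\phi$ as the limit.

We know that $\psi_\alpha\to\psi_\infty$ in $L^2$. The convergence holds in $H^1$ too. Indeed, the $\delta$-term is non-negative, so the eigenvalue equation shows that the upper limit of the energy of $\psi_\alpha$, without this term, is at most the energy of $\psi_\infty$.

Let $v_\alpha$ and $\la_\alpha$ be the external potential and the eigenvalue at $y(s(\beta))$. Let $\mathsf H_\alpha\geq1$ be the Hamiltonian of the electrons $2,\dots,N$ in the potential $v_\alpha+\beta$, plus a large constant $\gamma$. It tends to $\mathsf H_\infty$ in the strong resolvent sense. The eigenvalue equation reads
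\begin{equation}\label{split}
(-\Delta_x+\alpha\delta_\Sigma+\mathsf H_\alpha)\psi_\alpha=\mathsf V_\alpha\psi_\alpha,\qquad
\mathsf V_\alpha:=\gamma+\la_\alpha-(v_\alpha+\phi)(x)-\sum_{j\geq2}\frac1{|x-x_j|}.
\end{equation}
By Hardy's inequality, $\mathsf V_\alpha\psi_\alpha\to\mathsf V_\infty\psi_\infty$ in $L^2$. Also $\|\mathsf V_\alpha g\|\leq C\|\nabla_xg\|$ for $g\in H^1_0(B;L^2)$, with $C$ independent of $\rho$ and $\alpha$. With Poincar\'e's inequality in $B$, this gives the coercivity of $P_\phi$.

Consider first the one-particle equation $(-\Delta+\alpha\delta_\Sigma+\mu)u=g$, with $\mu\geq1$. Let $\Pi(\mu):L^2(\Sigma)\to L^2(\rr^3)$ be the extension by solutions of $(-\Delta+\mu)u=0$ on both sides of $\Sigma$, and $\Pi_B(\mu)$ its restriction to $B$. Let $\Lambda(\mu)>0$ be the sum of the two Dirichlet-to-Neumann maps, and $R_B(\mu)$ the Dirichlet resolvent in $B$. Testing the equation against the range of $\Pi$ gives $u|_\Sigma=(\alpha+\Lambda)^{-1}\Pi^*g$. Hence
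\begin{equation}\label{krein}
\alpha u|_B=\Pi_B\,\alpha(\alpha+\Lambda)^{-1}\Pi^*g+R_B(\alpha g|_B).
\end{equation}
The operators $\Lambda$ and $\Pi^*\Pi$ are diagonal in spherical harmonics. The eigenvalue of $\Pi^*\Pi$ in degree $\ell$ tends to $0$ as $\ell+\mu\to\infty$. So $\alpha(\alpha+\Lambda)^{-1}\Pi^*\to\Pi^*$ in norm, uniformly in $\mu\geq1$. Moreover $\Pi$, $\Pi_B$ and $R_B$ are norm continuous in $\mu$ and vanish at infinity. Such an operator function is a uniform limit of finite sums of constant operators times scalar functions. Its value at $\mathsf H_\alpha$ therefore converges strongly to its value at $\mathsf H_\infty$.

By the spectral theorem, (\ref{krein}) applies to (\ref{split}) with $\mu=\mathsf H_\alpha$. We obtain
$$\big(1-R_B(\mathsf H_\alpha)\mathsf V_\alpha\big)(\alpha\psi_\alpha|_B)\longrightarrow\Pi_B(\mathsf H_\infty)\,g_\infty,\qquad g_\infty:=\Pi^*(\mathsf H_\infty)\mathsf V_\infty\psi_\infty .$$
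Here $R_B(\mathsf H_\alpha)\mathsf V_\alpha$ is the adjoint of $\mathsf V_\alpha R_B(\mathsf H_\alpha)$. Its norm on $L^2$ is $O(\rho)$, and it converges strongly, as one sees on test functions. So $\alpha\psi_\alpha|_B$ converges in $L^2$ to the unique solution of
\begin{equation}\label{limit}
\Psi=\Pi_B(\mathsf H_\infty)\,g_\infty+R_B(\mathsf H_\infty)\mathsf V_\infty\Psi .
\end{equation}
Since $\psi_\infty$ is supported in $D^N$ and $\mathsf H_\infty$ preserves $L^2(D^{N-1})$, the function $\Psi$ is supported in $Q$. For the same reason, the first term on the right of (\ref{limit}) does not depend on $\phi$. That term has finite energy for $|x|<r<\rho$, because the Poisson operator decays there exponentially in $\sqrt\mu$. The second term is in $H^1_0(Q)$. This gives (a). It also gives $\Psi_\phi-\Psi_0\in H^1_0(Q)$, hence (b).

Suppose $\Psi=0$. Then $g_\infty=0$, since each $\Pi_B(\mu)$ is injective. So $(-\Delta_x+\mathsf H_\infty)^{-1}\mathsf V_\infty\psi_\infty$, defined with no wall for $x$, has zero trace on $\Sigma$. It therefore equals $\psi_\infty$. Thus $\psi_\infty$ solves $(\hq(v)-\la)\psi_\infty=0$ in all of $\rr^3\times D^{N-1}$, and vanishes for $x\in B$. By analytic elliptic regularity \cite{Ho} it is analytic off the Coulomb singularities, whose complement is connected. So $\psi_\infty=0$. Since $U_\infty$ is injective, so is $\Psi_\phi$.

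Finally, the function $\sum A_{ij}U^\beta_iU^\beta_j$, with $A=A(s(\beta))$, is $G$-invariant. Its integral in $x'$ is a $K$-invariant function of $x$, which is orthogonal to $\V$ by (\ref{persist}), hence zero. Multiply by $\alpha^2$ and let $\alpha\to\infty$ to get (c).
\end{proof}

\section{Oscillating perturbations}

\subsection{An expansion of the resolvent}
Write $x=r\omega$ with $\omega\in S^2$, and denote $r$-derivatives by primes. We view $u:=r\Psi_\phi$ as a function of $r\in(0,\rho)$, whose components $u_i$ take values in $\mathfrak h:=L^2(S^2\times D^{N-1})$. In this picture $P_\phi=-\partial_r^2+W_\phi$, and
\begin{equation}\label{ode}
u''=W_\phi u,\qquad W_\phi:=r^{-2}L+\mathsf H+w+(v+\phi)(r\omega)-\la .
\end{equation}
Here $L:=-\Delta_{S^2}$, the operator $\mathsf H$ is the Dirichlet Hamiltonian of the other electrons on $D^{N-1}$, and
$$w:=\sum_{j\geq2}|r\omega-x_j|^{-1}.$$
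What we have gained is that $w$ is smooth, with all its derivatives bounded when $r$ stays in a compact subset of $(0,\rho)$.

Let $\mathfrak d$ be the domain of $\mathsf H$. It is stable under multiplication by smooth functions with bounded derivatives. Taking difference quotients in $x$ shows that all $x$-derivatives of $u$ have locally finite energy. By (\ref{ode}), $u$ is then a smooth function of $(r,\omega)$ with values in $\mathfrak d$. The same estimates and Proposition \ref{tail}(b) show that $u$ is differentiable in $\phi$ in this space, with derivative
\begin{equation}\label{var}
\dot u=-P_\phi^{-1}(\dot\phi\,u).
\end{equation}
We allow complex $\dot\phi$ by linearity, and extend all scalar products bilinearly.

\begin{lem}\label{expansion}
Let $f$, $g$ be smooth functions of $(r,\omega)$ with values in $\mathfrak d$, compactly supported in $0<r<\rho$. Write $W=W_\phi$. As $\tau\to\infty$, in $L^2((0,\rho);\mathfrak h)$,
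\begin{multline*}
\big(e^{-i\tau r}f,P_\phi^{-1}e^{i\tau r}g\big)=\tau^{-2}(f,g)+2i\tau^{-3}(f,g')-\tau^{-4}(f,3g''+Wg)\\
-2i\tau^{-5}\big(f,2g'''+(Wg)'+Wg'\big)+O(\tau^{-6}).
\end{multline*}
\end{lem}

\begin{proof}
Let $S_\tau:=\sum_{k=0}^6(k+1)\,i^k\tau^{-2-k}\partial_r^k$, an approximate inverse of $(\tau-i\partial_r)^2$. Set $g_\tau:=e^{i\tau r}S_\tau g$. Then $P_\phi g_\tau=e^{i\tau r}g+\epsilon_g$, where $\epsilon_g=e^{i\tau r}WS_\tau g+O(\tau^{-7})$. Because of the oscillation, $\epsilon_g=O(\tau^{-3})$ in $H^{-1}$. Define $f_\tau$ and $\epsilon_f$ in the same way, with $-\tau$. The left hand side equals
$$(e^{-i\tau r}f,g_\tau)-(f_\tau,\epsilon_g)+(\epsilon_f,P_\phi^{-1}\epsilon_g)=\big(f,(S_\tau-S_\tau WS_\tau)g\big)+O(\tau^{-6}),$$
since $P_\phi^{-1}$ is bounded from $H^{-1}$ to $H^1_0$. Expanding in $\tau$ gives the formula.
\end{proof}

\subsection{Localized relations}
For tuples $f=(f_i)$ and $g=(g_i)$ of elements of $\mathfrak h$, set
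$$\pa{f,g}:=\sum_{i,j}A_{ij}(f_i,g_j)_{\mathfrak h}.$$
This form is symmetric. Operators act on each component, and we write $a\circ b:=ab+ba$.

Consider the formally symmetric differential operators $T$ in $\omega$ whose coefficients are smooth in $(r,\omega,x')$, with derivatives bounded locally in $r$. Let $\T$ be the space of those for which $\pa{Tu,u}=0$, for all $r$ and all inner potentials $\phi$. It is a module over the smooth functions of $r$, and $1\in\T$ by Proposition \ref{tail}(c).

\begin{lem}\label{closure}
Let $W_1:=-2r^{-3}L+w'$. If $T\in\T$, then $T'\in\T$ and $T\circ W_1\in\T$.
\end{lem}

\begin{proof}
Let $b\in C_c^\infty(B\setminus\{0\})$ be $K$-invariant. Differentiate $\pa{Tu,u}=0$ in the direction $\dot\phi=e^{i\tau r}b$, and integrate against $e^{-i\tau r}c(r)$, where $c$ is a test function. By (\ref{var}), all the coefficients in Lemma \ref{expansion} vanish, for $f=cTu$ and $g=bu$ paired through $A$. The first one gives
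\begin{equation}\label{first}
\pa{Tu,bu}=0 .
\end{equation}
Now take $b=1$ near the support of $c$ and use (\ref{ode}). The next three give
\begin{equation}\label{three}
\pa{Tu,u'}=0,\qquad \pa{Tu,u''}=0,\qquad \pa{Tu,4u'''-W_\phi'u}=0 .
\end{equation}
Differentiating $\pa{Tu,u}=0$ in $r$, we get $T'\in\T$. So (\ref{three}) also holds for the derivatives of $T$. We differentiate three more identities in $r$:
\begin{align*}
\pa{Tu,u'}=0&\ \Longrightarrow\ \pa{Tu',u'}=0,\\
\pa{Tu',u'}=0&\ \Longrightarrow\ \pa{Tu',u''}=0,\\
\pa{Tu,u''}=0&\ \Longrightarrow\ \pa{Tu,u'''}=0 .
\end{align*}
Hence $\pa{Tu,W_\phi'u}=0$. Since $W_\phi'-W_1$ is a smooth $K$-invariant function of $x$ for $0<r<\rho$, (\ref{first}) gives $\pa{Tu,W_1u}=0$.
\end{proof}

We have $T\circ W_1'=(T\circ W_1)'-T'\circ W_1$, and similarly for higher derivatives. So $\T$ is stable under the product $\circ$ with
$$a:=(r^3W_1)'=(r^3w')'$$
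and with all the $a^{(k)}$. These are functions, since $L$ has disappeared. Thus $\T$ contains all polynomials in the $a^{(k)}$.

They depend on $(\omega,x')$ only through the complex numbers
$$\zeta_j:=\omega\cdot x_j+i\,|\omega\times x_j|,\qquad\text{because}\quad |r\omega-x_j|^2=(r-\zeta_j)(r-\bar\zeta_j).$$
Note that $|\zeta_j|=|x_j|>\rho$. Call $\zeta=(\zeta_2,\dots,\zeta_N)$ \emph{regular} if the $\zeta_j$ are non-real and distinct.

\begin{lem}\label{separate}
Fix $r\in(0,\rho)$. On the regular set, the map $\zeta\mapsto(a^{(k)}(r))_{k\geq0}$ is injective up to permutations, and its differential is injective.
\end{lem}

\begin{proof}
The numbers $a^{(k)}(r)$ determine the analytic continuation of $a$ in the variable $r$ to the upper half plane. Its singular points are exactly the $\zeta_j$, where it behaves like a non-zero multiple of $(r-\zeta_j)^{-5/2}$. The derivative of $a$ along a tangent vector $\dot\zeta$ contains at $\zeta_j$ the term $(r-\zeta_j)^{-7/2}$, with a coefficient equal to a non-zero multiple of $\dot\zeta_j$.
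\end{proof}

\begin{prop}\label{cutoff}
For every bounded Borel function $\theta$ of $\zeta$, we have $\pa{\theta u,u}=0$ for all $r$ and $\phi$.
\end{prop}

\begin{proof}
The finite signed measure $\sum A_{ij}u_iu_j\,d\omega\,dx'$ annihilates the polynomials in the bounded functions $a^{(k)}(r)$. So it vanishes on the $\sigma$-algebra that they generate. The non-regular set has measure zero. By Lemma \ref{separate}, on the regular set this $\sigma$-algebra contains all compact symmetric sets of values of $\zeta$. This proves the claim for symmetric $\theta$. The general case follows because the measure is invariant under $S_{N-1}$.
\end{proof}

\section{The Lie algebra of relations}

Choose a regular $\zeta^0$ whose moduli $|\zeta^0_j|$ are distinct, larger than $\rho$, and different from the $|y_k|$. Let $\Theta$ be a small ball around $\zeta^0$, let $I\subset(0,\rho)$ be a small open interval, and set
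$$\N:=\{(\omega,x'):\zeta\in\Theta\}.$$
This open set is invariant by $O(3)$ and stays away from the singularities and from the wall. So $u$ is smooth on $I\times\N$. By Lemma \ref{separate} we may assume that, for some $k$, the map $(r,a,\dots,a^{(k)})$ embeds $I\times\Theta$. Then every smooth function of $(r,\zeta)$ is a limit in $C^\infty_{\rm loc}$ of polynomials in $r,a,\dots,a^{(k)}$.

\subsection{Operations on relations}
A \emph{relation} is an expression
$$q=\pa{u,T_0u}+\pa{u,T_1u'}+\pa{u',T_2u'}$$
which vanishes for all $r\in I$ and all inner potentials. Here the $T_i$ are differential operators on $\N$, supported in a compact subset of $\N$, smooth in $r$ and independent of $\phi$. We regard $q$ as a quadratic function of the column $(u,u')$.

Let $M$ be a $2\times2$ matrix of differential operators on $\N$, depending smoothly on $r$. Let $X_Mq$ be the derivative of $q$ in the direction $M(u,u')$, and let $\mathfrak g$ be the set of $M$ such that $X_M$ maps relations to relations. Since $[X_M,X_{M'}]=X_{[M',M]}$ for any two such matrices, $\mathfrak g$ is a Lie algebra. It is a module over $C^\infty(I)$, and it is closed under $C^\infty_{\rm loc}$ limits of bounded order. We write $W$ for $W_\phi$ at $\phi=0$, and set
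$$\mathbf l(S):=\begin{pmatrix}0&0\\S&0\end{pmatrix},\qquad \mathbf d(S):=\begin{pmatrix}S&0\\0&-S\end{pmatrix},\qquad M_0:=\begin{pmatrix}0&1\\W&0\end{pmatrix}.$$

\begin{lem}\label{operations}
If $b$ is a smooth $K$-invariant function of $x$, then $\mathbf l(b)\in\mathfrak g$. If $M\in\mathfrak g$, then $\partial_rM+[M,M_0]\in\mathfrak g$.
\end{lem}

\begin{proof}
We may assume $b\in C_c^\infty(B\setminus\{0\})$. Let $q$ be a relation. Its derivative in $\phi$ has the form $\pa{k_0,\dot u}+\pa{k_1,\dot u'}=0$, where $k_0$, $k_1$ are smooth and compactly supported in $\N$. Take $\dot\phi=e^{i\tau r}b$, multiply by $e^{-i\tau r}c(r)$ with $c\in C_c^\infty(I)$, and integrate by parts:
$$\int e^{-i\tau r}\pa{ck_0-(ck_1)'+i\tau ck_1,\dot u}\,dr=0 .$$
By (\ref{var}) and Lemma \ref{expansion}, the coefficient of $\tau^{-1}$ gives $\pa{k_1,bu}=0$. This says that $X_{\mathbf l(b)}q$ is a relation.

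By (\ref{ode}), the total $r$-derivative of $q$ is $(\partial_r+X_{M_0}+X_{\mathbf l(\phi)})q$, where $\partial_r$ acts on the coefficients. It vanishes, and so does its last term by the first part. So $\partial_r+X_{M_0}$ preserves relations. Its commutator with $X_M$ is $X_{\partial_rM+[M,M_0]}$.
\end{proof}

Let $J$ be the space of formally symmetric $K$-invariant differential operators $S$ on $\N$, depending smoothly on $r$, such that $\mathbf l(S)\in\mathfrak g$. The next lemma is the usual passage from a $3$-graded Lie algebra to a Jordan algebra \cite{Ja}.

\begin{lem}\label{jordan}
The space $J$ contains $W$, and it is stable under $\partial_r$ and under the product $\circ$. If $S\in J$, then $\mathbf d(S)\in\mathfrak g$.
\end{lem}

\begin{proof}
For $S\in J$, Lemma \ref{operations} gives $\mathbf l(S')-\mathbf d(S)\in\mathfrak g$. For $S=1$ we get $\mathbf d(1)\in\mathfrak g$. So $\mathfrak g$ contains the upper, diagonal and lower parts of each of its elements, since these are eigenvectors of $\operatorname{ad}\mathbf d(1)$ for distinct eigenvalues. Hence $\mathbf l(S')$ and $\mathbf d(S)$ are in $\mathfrak g$. The lower part of $[\mathbf d(1),M_0]\in\mathfrak g$ is $-2\,\mathbf l(W)$. Finally, $[\mathbf d(S_1),\mathbf l(S_2)]=-\mathbf l(S_1\circ S_2)$.
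\end{proof}

Let $J_0$ be the algebra of functions that belong to $J$. As in section 4, $J$ contains $W_1$ and the $a^{(k)}$. So $J_0$ contains every smooth function of $(r,\zeta)$, in particular $w'$. Therefore
$$L\in J\qquad\text{and}\qquad L_1:=W-r^{-2}L\in J,$$
and the principal part of $L_1$ is $-\Delta_{x'}$. We will use the identity
\begin{equation}\label{triple}
[[S_1,S_2],S_3]=S_1\circ(S_2\circ S_3)-S_2\circ(S_1\circ S_3).
\end{equation}
Applied to $[[L,f],g]$, it shows that $\nabla_\omega f\cdot\nabla_\omega g\in J_0$ for $f,g\in J_0$. In the same way $\nabla_{x'}f\cdot\nabla_{x'}g\in J_0$.

The functions $|x_j|$ and $\omega\cdot x_j$ depend only on $\zeta$, and
$$\nabla_\omega(\omega\cdot x_j)\cdot\nabla_\omega(\omega\cdot x_k)=x_j\cdot x_k-(\omega\cdot x_j)(\omega\cdot x_k).$$
So, for $j,k\geq2$ and for every smooth $K$-invariant function $b$ on $S^2$, the algebra $J_0$ contains
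\begin{equation}\label{functions}
|x_j|,\qquad \omega\cdot x_j,\qquad x_j\cdot x_k,\qquad b(\omega),\qquad \nabla b(\omega)\cdot x_j .
\end{equation}

Let $Y_\omega\subset\rr^3$ be the span of $\omega$ and of all the $\nabla b(\omega)$. For $\omega$ in a dense open $K$-invariant set $\Omega\subset S^2$, it is $\rr^3$ if $K$ is finite, the plane spanned by $\omega$ and $e_3$ if $K$ is axial, and $\rr\omega$ if $K=O(3)$. In each case $K$ contains the orthogonal group of $Y_\omega^\perp$.

\begin{lem}\label{pointwise}
For every $S\in J$, we have $\sum A_{ij}\,u_i\,Su_j=0$ at every point of $I\times\N$.
\end{lem}

\begin{proof}
Let $\theta\in C_c^\infty(\Theta)$ and $f\in J_0$. By Proposition \ref{cutoff}, $\pa{u,\theta u}$ is a relation. Applying $\mathbf d(f)$ and then $\mathbf d(S)$, we get $\pa{f\theta u,Su}=0$.

The functions (\ref{functions}) separate the $K$-orbits of $\N$ over $\Omega$. Indeed, if two points give the same values, we may assume after acting by $K$ that they have the same $\omega$. Then their vectors $x_j$ have the same components in $Y_\omega$ and the same Gram matrix. So they differ by an orthogonal transformation of $Y_\omega^\perp$.

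The function $\sum A_{ij}u_iSu_j$ is $K$-invariant. We may include in $f$ a factor $b(\omega)$ supported in $\Omega$. By the Stone--Weierstrass theorem, the function vanishes over $\Omega$, and by continuity it vanishes everywhere.
\end{proof}

\subsection{Computation of the symbols}
Fix $r\in I$. Let $\Pm_m$ be the space of symbols of order $m$ of the elements of $J$ of order at most $m$. These are functions on $T^*\N$, polynomial in $\xi=(\xi_\omega,\xi_2,\dots,\xi_N)$. By Lemma \ref{jordan}, $\Pm_m\Pm_{m'}\subset\Pm_{m+m'}$.

\begin{lem}\label{symbols}
For $p$ in a dense subset of $\N$ and for every even $m$, the restrictions of $\Pm_m$ to $T_p^*\N$ give all homogeneous polynomials of degree $m$ invariant by the stabilizer $K_p$.
\end{lem}

\begin{proof}
We identify vector fields with linear symbols. Let $\Z$ be the Lie algebra generated by the fields $g\nabla_\omega f$ and $g\nabla_{x'}f$, for $f,g\in J_0$. Up to a constant, these are the principal parts of $[g\circ L,f]$ and $[g\circ L_1,f]$. By (\ref{triple}), Poisson brackets with elements of $\Z$ preserve each $\Pm_m$. The identity $g[Z,Z']=[Z,gZ']-(Zg)Z'$ shows by induction that $\Z$ is a $J_0$-module.

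For $\sigma\in\Pm_2$, $Z\in\Z$ and $g\in J_0$, it follows that
\begin{equation}\label{leibniz}
Z\,\{g,\sigma\}=\{gZ,\sigma\}-g\{Z,\sigma\}\in\Pm_2 .
\end{equation}
Take $g=|x_2|$, and let $Z_0:=\nabla_{x'}g$, so that $Z_0g=1$. With $\sigma$ the symbol of $L_1$, (\ref{leibniz}) gives $ZZ_0\in\Pm_2$ for all $Z\in\Z$. With $\sigma=Z'Z_0$, it gives $ZZ'+(Z'g)ZZ_0\in\Pm_2$. Hence
$$ZZ'\in\Pm_2\qquad\text{for all }Z,Z'\in\Z .$$

Taking gradients of the functions (\ref{functions}), we find in $\Z$ the fields
$$\omega\cdot\xi_j,\quad \nabla b\cdot\xi_j,\quad x_j\cdot\xi_j,\quad x_k\cdot\xi_j+x_j\cdot\xi_k,\quad x_j\cdot\xi_\omega,\quad \nabla b\cdot\xi_\omega .$$
The bracket of the third and the fourth is $\pm(x_k\cdot\xi_j-x_j\cdot\xi_k)$ for $j\ne k$, so $x_k\cdot\xi_j\in\Z$. Thus, at $p=(\omega,x')$, the values of $\Z$ contain $(Y\cap\omega^\perp)\times Y^{N-1}$, where $Y$ is spanned by $Y_\omega$ and the $x_j$. On a dense set $Y=\rr^3$, unless $N=2$ and $K=O(3)$. When $Y=\rr^3$, $\Pm_2$ gives all quadratic forms at $p$, and products give all even polynomials.

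Let $N=2$ and $K=O(3)$. Then $Y$ is a plane, and $K_p$ is generated by the reflection in $Y$. We already have all quadratic forms in the components of $\xi_\omega$ and $\xi_2$ along $Y$. Moreover $\Pm_2$ contains $|\xi_\omega|^2$, $|\xi_2|^2$ and $\{\omega\cdot\xi_2,|\xi_\omega|^2\}=\pm2\,\xi_\omega\cdot\xi_2$. So we also have all quadratic forms in the two components normal to $Y$. An invariant monomial of even degree is even in each of these two groups of variables, so it is a product of such forms.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Take $\phi=0$ and $r\in I$, and consider the kernel
$$\kappa(p,p'):=\sum_{i,j}A_{ij}\,u_i(r,p)\,u_j(r,p').$$
It is symmetric, and invariant by the diagonal action of $K$. We show by induction that it vanishes to infinite order on the diagonal of $\N$.

Suppose that its derivatives of order less than $m$ vanish there. The Taylor term of order $m$ in $p'$ at $p'=p$ is then a $K_p$-invariant homogeneous polynomial $\kappa_m(p)$ on $T_p\N$. If $m$ is odd, it is zero by the symmetry of $\kappa$. If $m$ is even, Lemma \ref{pointwise} says that its natural pairing with every element of $\Pm_m$ is zero. By Lemma \ref{symbols}, $\kappa_m$ vanishes on a dense set, hence everywhere. This completes the induction.

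The functions $u_i$ are analytic off the Coulomb singularities. The complement of these singularities is connected, both in $Q$ and in the slice $|x|=r$. So $\kappa$ vanishes identically, that is,
$$\sum_{i,j}A_{ij}\,u_i(r)\otimes u_j(r)=0\quad\text{in }\mathfrak h\otimes\mathfrak h .$$
But the $u_i(r)$ are linearly independent. Indeed, suppose that a combination of the $\Psi_{0,i}$ vanishes on $|x|=r$. Then it vanishes for $|x|<r$, by Proposition \ref{tail}(a) and the coercivity of $P_0$. By analyticity it vanishes on $Q$, and the combination is trivial because $\Psi_0$ is injective. Hence $A=0$, in contradiction with Lemma \ref{wall}. This proves Proposition \ref{main}, and with it Theorems \ref{generic} and \ref{crossing}. \qed

\end{document}
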